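\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}{\mathrm{Mod}}

\begin{document}

\title[Polynomial invariants of pseudo-Anosov maps: a short proof]
{A short proof of the Birman--Brinkmann--Kawamuro theorem on pseudo-Anosov maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Birman, Brinkmann and Kawamuro found three divisors of the characteristic polynomial of a Bestvina--Handel transition matrix that depend only on the pseudo-Anosov mapping class. We give a short proof of their theorem. Their weight space and the anti-invariant homology of the orientation cover are both quotients of the space of transverse measures on a train track, and the two quotient maps have the same kernel. The rest follows by filling in the punctures. The proof uses no bases, dimension counts or folding sequences, and it treats orientable and non-orientable tracks together.
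\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $S$ be a connected oriented surface of negative Euler characteristic, obtained from a closed surface by removing finitely many points, and let $\Mod(S)$ be its mapping class group. A pseudo-Anosov (pA) class $[F]\in\Mod(S)$ has a representative that preserves two transverse singular foliations. It stretches the leaves of $\mathcal F^u$ by the \emph{dilatation} $\lambda>1$ and shrinks those of $\mathcal F^s$ by the same factor. The letter $F$ will always denote such a representative.

When $S$ is punctured, the algorithm of Bestvina and Handel \cite{BH} represents $[F]$ by a \emph{train track map} $f:G\to G$ on a spine $G$ of $S$. Its \emph{transition matrix} $T$ counts how often the image of each edge crosses each edge, regardless of direction. We regard $T$ as an endomorphism $f_*$ of the space $V(G)$ of real weights on the edges. The polynomial $\det(xI-T)$ depends on the choice of $f$, and Birman, Brinkmann and Kawamuro \cite{BBK} isolated a factor that does not.

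To describe it, recall that $G$ becomes a train track $\tau$ when \emph{infinitesimal edges} are inserted at its vertices. Let $V(\tau)$ be the space of real weights on the branches of $\tau$. The \emph{transverse measures} are the weights for which the two sides of each switch have the same total. They form a subspace $W(\tau)$. Let $\pi_*:V(\tau)\to V(G)$ forget the weights on the infinitesimal edges, and put
\[
W(G,f)=\pi_*(W(\tau)).
\]
We will see that $f_*$ preserves $W(G,f)$, and that Thurston's skew-symmetric form on $W(\tau)$ descends to an $f_*$-invariant form on $W(G,f)$. Let $Z$ be the radical of that form. The characteristic polynomials of $f_*$ on $W(G,f)$, on $Z$ and on $W(G,f)/Z$ are called the \emph{homology polynomial} $h(x)$, the \emph{puncture polynomial} $p(x)$ and the \emph{symplectic polynomial} $s(x)$.

The proof in \cite{BBK} that these are invariants rests on an isomorphism between $W(G,f)$ and an eigenspace in the homology of a double cover. It is reached by solving the switch conditions at each type of vertex, computing $\dim W(G,f)$, constructing bases in several cases, lifting them, and comparing Euler characteristics. The step from the isomorphism to invariance is credited there to J.~Carlson. A recent addendum by Dodge and Kawamuro \cite{DK} supplies further details and expresses $h(x)$ through a canonical lift of $F$.\footnote{Our account of \cite{DK} rests on excerpts from it and on \cite[Remark 1.4]{KM}.} Kin and Mizutani \cite{KM} give another proof. They first obtain invariants from $W(\tau)$, using folding moves together with the unstable stars and the description of the radical due to Hironaka and Tsang \cite{HT}. They then show that $\ker\pi_*$, which records the even-pronged unpunctured singularities, gives a further invariant, and divide by it.

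We prove the isomorphism of \cite{BBK} in one step. A transverse measure on $\tau$ lifts to a cycle in the double cover, and \emph{this cycle bounds exactly when the measure is supported on the infinitesimal edges}. So forgetting the infinitesimal weights is the same as passing to homology, and we never need to find out which weights belong to $W(G,f)$. Since we define the cover from the foliation, we never compare two train tracks either. The other ingredients are known. The cover appears in Thurston's work \cite[p.~427]{T}. The interpretation of measures as cycles, and of the form as an intersection number, is in Penner--Harer \cite[\S3.2]{PH} and Bonahon--Wong \cite{BW}. The description of $Z$ by loops around punctures is in \cite[\S3.3]{BBK}. We prove what we need of these facts, and use no result of \cite{BBK,DK,HT,KM}.

The theorem to be proved is the following.

\begin{theorem}[{\cite[Theorem 1.1]{BBK}}]\label{thm:main}
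Let $f:G\to G$ be a Bestvina--Handel train track map for a pA class $[F]$ on a punctured surface $S$, and let $T$ be its transition matrix. Then $h,p,s\in\Z[x]$, and the following hold.
\begin{enumerate}
\item The polynomial $h(x)$ divides $\det(xI-T)$, depends only on the conjugacy class of $[F]$, and has largest real root $\lambda$. If $\tau$ is orientable, it is the characteristic polynomial of $\pm F_*$ on $H_1(S;\R)$. Otherwise it is that of a lift of $F$ to the orientation cover $\tilde S$, acting on the $(-1)$-eigenspace of the deck transformation in $H_1(\tilde S;\R)$.
\item We have $h(x)=p(x)s(x)$, and each factor depends only on the conjugacy class of $[F]$.
\begin{enumerate}
\item The radical $Z$ is spanned by vectors indexed by the even-pronged punctures. Up to sign, $f_*$ permutes these vectors as $F$ permutes the punctures. The roots of $p(x)$ are roots of unity, and $p(x)$ is palindromic or anti-palindromic.
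\item The action of $f_*$ on $W(G,f)/Z$ is symplectic. The polynomial $s(x)$ is palindromic and has largest real root $\lambda$. It is the minimal polynomial of $\lambda$ whenever it is irreducible, and it can be reducible.
\end{enumerate}
\item The polynomial $h(x)$ is palindromic or anti-palindromic.
\end{enumerate}
\end{theorem}

A closed surface is handled in \cite{BBK} by removing a periodic orbit, after which Theorem~\ref{thm:main} applies as it stands. We also show, in \S\ref{subsec:closed}, that the theorem holds for the class on the closed surface itself, independently of the orbit, with $h=s$ and $p=1$.

Part (1) is proved in \S\ref{sec:one}, and Parts (2) and (3) in \S\ref{sec:two}. In \S\ref{sec:applications} we read off a formula for $p(x)$ and the degree of $s(x)$. The reducible example required by (2)(b) is in \S\ref{sec:examples}. It needs no machine computation.

\section{Proof of Part (1) of Theorem~\ref{thm:main}}\label{sec:one}

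We list the quoted results in \S\ref{subsec:prelim}, define the cover in \S\ref{subsec:cover}, and identify $W(G,f)$ with a homology space in \S\ref{subsec:W}. Homology has real coefficients throughout.

\subsection{Preliminaries}\label{subsec:prelim}

Two edge germs at a vertex of $G$ lie in the same \emph{gate} if some iterate of $f$ identifies them. The track $\tau$ has one switch for each gate. Two switches at the same vertex are joined by an infinitesimal edge when some path $f^r(e)$ turns from one of the gates into the other. The branches inherited from $G$ are called \emph{real}. At a switch, the real edges lie on one side and the infinitesimal edges on the other.

Let $S^\circ$ be $S$ minus the singularities of the foliations. Call a smooth map $\tau\to S^\circ$ \emph{transverse} if it takes nonzero tangent vectors to vectors transverse to $\mathcal F^s$. The construction of Bestvina and Handel \cite[\S\S3.3, 3.4 and 4]{BH} gives a pA representative $F$ with the following properties.

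\begin{enumerate}
\item[(BH1)] Each component of the union of the infinitesimal edges is an arc or a circle. Each circle bounds a disc component of $S\setminus\tau$, an \emph{infinitesimal polygon}, containing exactly one singularity. The other components of $S\setminus\tau$ are once-punctured discs in $S^\circ$.
\item[(BH2)] The map $f$ induces a smooth immersion $t:\tau\to\tau$ taking switches to switches and infinitesimal edges to infinitesimal edges. For a real edge $e$, the path $t(e)$ is $f(e)$ with infinitesimal edges inserted. The dilatation $\lambda$ is the largest real eigenvalue of $T$.
\item[(BH3)] The track $\tau$ lies in $S^\circ$ and is transverse to $\mathcal F^s$, and $F|_\tau$ is homotopic to $t$ through transverse maps.
\end{enumerate}

Property (BH3) says that $\tau$ is an invariant track with carrying map $t$. In \cite[\S3.4]{BH} the branches are thickened to rectangles whose ties become stable segments, $F$ stretches the rectangle of a branch $b$ along $t(b)$, and each complementary region is closed up around one singularity or puncture. We also use the uniqueness of pA representatives \cite{T}, \cite[Expos\'e 12]{FLP}:

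\begin{enumerate}
\item[(U)] Isotopic pA homeomorphisms are conjugate by a homeomorphism, isotopic to the identity, that matches their stable foliations and their unstable foliations.
\end{enumerate}

Let $t_*$ be the endomorphism of $V(\tau)$ given by the transition matrix of $t$. By (BH2),
\begin{equation}\label{eq:pi}
\pi_*t_*=f_*\pi_* .
\end{equation}

\subsection{The orientation cover}\label{subsec:cover}

\begin{definition}\label{def:cover}
The pairs $(y,o)$, where $y\in S^\circ$ and $o$ is a transverse orientation of $\mathcal F^s$ at $y$, form a double cover of $S^\circ$, possibly disconnected. Filling in the points over the singularities gives the \emph{orientation cover} $\tilde S$, a branched cover of $S$. Filling in the points over the punctures as well gives a closed surface $Y$. We orient both by pulling back the orientation of $S$. The formulas
\[
\iota(y,o)=(y,-o),\qquad \tilde F(y,o)=(F(y),F(o))
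\]
define commuting orientation preserving homeomorphisms of the pair $(Y,\tilde S)$.
\end{definition}

No train track enters this definition. A conjugacy that matches the foliations lifts by the same formula as $F$. So by (U),
\begin{equation}\label{eq:canonical}
\text{the conjugacy class of $[F]$ determines $(Y,\tilde S,\iota,\tilde F)$ up to homeomorphism.}
\end{equation}

If $\iota$ acts on a vector space $U$, write $U^-$ for its $(-1)$-eigenspace. This is the image of the projection $\frac12(1-\iota_*)$, so passing from $U$ to $U^-$ preserves exact sequences.

By (BH3), a transverse orientation of $\mathcal F^s$ at a point of $\tau$ is the same as a tangent direction to $\tau$. Thus the preimage $\tilde\tau\subset\tilde S$ of $\tau$ is the space of tangent directions to $\tau$. It is a train track with a tautological orientation, which $\iota$ reverses.

Since $S^\circ$ deformation retracts to $\tau$ by (BH1), our $\tilde S$ is the orientation cover of \cite{BBK} when $\tau$ is non-orientable. When $\tau$ is orientable, $\tilde S$ consists of two copies of $S$. In that case $c\mapsto(c,-c)$ identifies $H_1(S)$ with $H_1(\tilde S)^-$ and $\epsilon F_*$ with $\tilde F_*$, where $\epsilon=1$ if $\tilde F$ preserves the copies and $\epsilon=-1$ if it exchanges them.

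\subsection{The space $W(G,f)$ and the homology polynomial}\label{subsec:W}

Each branch $b$ of $\tau$ has two oriented lifts $b'$ and $b''$, and $\iota_*b'=-b''$. Hence
\[
\eta\longmapsto\tilde\eta=\sum_b\eta(b)\,(b'+b'')
\]
is an isomorphism from $V(\tau)$ to the space $C_1(\tilde\tau)^-$ of anti-invariant cellular chains. The coefficient of a switch in $\partial\tilde\eta$ is the incoming weight minus the outgoing weight. Therefore this isomorphism takes $W(\tau)$ onto the space of cycles $H_1(\tilde\tau)^-$.

\begin{theorem}\label{thm:key}
The rule $\pi_*\eta\mapsto[\tilde\eta]$, for $\eta\in W(\tau)$, defines an isomorphism
\[
\Phi:W(G,f)\longrightarrow H_1(\tilde S)^- .
\]
Moreover $f_*$ preserves $W(G,f)$, and $\Phi f_*=\tilde F_*\Phi$.
\end{theorem}

\begin{proof}
A double cover of a disc with at most one branch point is a union of discs. So by (BH1) the components of $\tilde S\setminus\tilde\tau$ are discs, lying over the infinitesimal polygons, and once-punctured discs. Thus $\tilde S$ deformation retracts to $\tilde\tau$ with the unpunctured discs attached, and
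\[
H_1(\tilde S)=H_1(\tilde\tau)/B,
\]
where $B$ is spanned by the boundary circles of those discs. The lifted infinitesimal edges form a disjoint union of these circles and some arcs. Hence $B$ is the space of all cycles supported on lifted infinitesimal edges. Taking $(-1)$-eigenspaces, we see that $\eta\mapsto[\tilde\eta]$ maps $W(\tau)$ onto $H_1(\tilde S)^-$, and that its kernel consists of the measures vanishing on all real edges. This is also the kernel of the surjection $\pi_*:W(\tau)\to W(G,f)$. So $\Phi$ is well defined and bijective.

A transverse map $\tau\to S^\circ$ takes tangent directions to transverse orientations, and so has a natural lift $\tilde\tau\to\tilde S$. Lifting the homotopy of (BH3) in this way shows that $\tilde F|_{\tilde\tau}$ is homotopic to the natural lift $\tilde t$ of $t$. The map $\tilde t$ commutes with $\iota$ and preserves the orientation of $\tilde\tau$. So each passage of $t(b)$ over a branch $c$, in either direction, contributes $c'+c''$ to $\tilde t_*(b'+b'')$. That is,
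\begin{equation}\label{eq:chain}
\tilde t_*\tilde\eta=\widetilde{t_*\eta}\qquad\text{for all }\eta\in V(\tau).
\end{equation}
Since $\tilde t_*$ takes cycles to cycles, $t_*$ preserves $W(\tau)$, and by \eqref{eq:pi} $f_*$ preserves $W(G,f)$. Finally, for $\eta\in W(\tau)$,
\[
\Phi(f_*\pi_*\eta)=\Phi(\pi_*t_*\eta)=[\tilde t_*\tilde\eta]=\tilde F_*\Phi(\pi_*\eta).\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:h}
The homology polynomial is the characteristic polynomial of $\tilde F_*$ on $H_1(\tilde S)^-$. It is a conjugacy invariant, it divides $\det(xI-T)$, and its largest real root is $\lambda$.
\end{corollary}

\begin{proof}
By Theorem~\ref{thm:key}, \eqref{eq:canonical} and (BH2), it only remains to show that $h(\lambda)=0$. By \eqref{eq:pi}, $f_*$ is a quotient of $t_*$, so $t_*\eta=\lambda\eta$ for some nonzero $\eta\in V(\tau)$. A linear map induced by a self-map of a finite set does not increase the $\ell^1$-norm, so it cannot have the eigenvalue $\lambda>1$. We apply this twice. First, $\tilde t$ takes switches to switches, and $\tilde t_*\partial\tilde\eta=\lambda\,\partial\tilde\eta$ by \eqref{eq:chain}. Hence $\partial\tilde\eta=0$, that is, $\eta\in W(\tau)$. Second, $t$ takes infinitesimal edges to infinitesimal edges, so $\eta$ is not supported on them. Thus $\pi_*\eta$ is a nonzero $\lambda$-eigenvector in $W(G,f)$.
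\end{proof}

Together with the last paragraph of \S\ref{subsec:cover}, this proves Part (1).

\section{Proof of Parts (2) and (3) of Theorem~\ref{thm:main}}\label{sec:two}

We check in \S\ref{subsec:form} that $\Phi$ turns Thurston's form into half the intersection form. In \S\ref{subsec:radical} we find the radical by filling in the punctures, and in \S\ref{subsec:closed} we treat closed surfaces.

\subsection{The skew-symmetric form}\label{subsec:form}

For $\eta,\zeta\in W(\tau)$, Thurston's form is
\begin{equation}\label{eq:form}
\langle\eta,\zeta\rangle=\frac12\sum\ \sum_{i<j}\bigl(\eta(b_i)\zeta(b_j)-\eta(b_j)\zeta(b_i)\bigr).
\end{equation}
The outer sum runs over both sides of every switch, and $b_1,b_2,\dots$ are the half-branches on that side in counterclockwise order.

\begin{lemma}[{cf.\ \cite[\S3.2]{PH}}]\label{lem:form}
The intersection number $[\tilde\eta]\cdot[\tilde\zeta]$ equals $2\langle\eta,\zeta\rangle$.
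\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be cycles in the oriented track $\tilde\tau$, and push $\beta$ slightly to the left. Crossings occur only near switches, one for each pair of half-branches on the same side. A switch with incoming half-branches $a_i$ and outgoing half-branches $b_i$, each listed counterclockwise, contributes
\[
\sum_{i<j}\alpha(a_i)\beta(a_j)-\sum_{i<j}\alpha(b_j)\beta(b_i)
\]
to $\alpha\cdot\beta$. So $\alpha\cdot\beta=\frac12(\alpha\cdot\beta-\beta\cdot\alpha)$ is given by formula \eqref{eq:form} for $\tilde\tau$. Now take $\alpha=\tilde\eta$ and $\beta=\tilde\zeta$. Each switch of $\tau$ has two lifts, both with the same weights and cyclic order as the switch itself.
\end{proof}

By Theorem~\ref{thm:key}, the form therefore descends to $W(G,f)$, where it is $\langle u,v\rangle=\frac12\Phi(u)\cdot\Phi(v)$. It is $f_*$-invariant because $\tilde F$ preserves intersection numbers.

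\subsection{The radical and the factorization}\label{subsec:radical}

Let $P=Y\setminus\tilde S$ be the finite set of points over the punctures. The homeomorphisms $\iota$ and $\tilde F$ preserve orientation, so they act on $H_2(Y,\tilde S)=\R^P$ by permuting $P$.

\begin{theorem}\label{thm:radical}
The map $\Phi$ induces isomorphisms
\[
Z\cong(\R^P)^-/H_2(Y)^-,\qquad W(G,f)/Z\cong H_1(Y)^-,
\]
under which $f_*$ corresponds to $\tilde F_*$.
\end{theorem}

\begin{proof}
The pair $(Y,\tilde S)$ gives an $\tilde F_*$-equivariant exact sequence
\[
0\longrightarrow H_2(Y)^-\longrightarrow(\R^P)^-\longrightarrow H_1(\tilde S)^-\overset{j}{\longrightarrow}H_1(Y)^-\longrightarrow0,
\]
in which $j$ preserves intersection numbers. The intersection form on the closed surface $Y$ is non-degenerate. It is preserved by $\iota_*$, so the two eigenspaces of $\iota_*$ are orthogonal, and the form is non-degenerate on $H_1(Y)^-$. Hence the radical $\Phi(Z)$ of $H_1(\tilde S)^-$ is $\ker j$.
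\end{proof}

\begin{proof}[Proof of Parts (2) and (3)]
Since $Z$ is an invariant subspace, $h=ps$. Both factors are conjugacy invariants by Theorem~\ref{thm:radical} and \eqref{eq:canonical}. The subspaces $Z\subset W(G,f)\subset V(G)$ are defined over $\Q$. So $h,p,s$ are monic rational divisors of $\det(xI-T)$, and they lie in $\Z[x]$ by Gauss's lemma.

An odd-pronged puncture has one preimage in $Y$, which $\iota$ fixes. An even-pronged puncture $y$ has two preimages $y',y''$, which $\iota$ exchanges. So $(\R^P)^-$ is spanned by the differences $y'-y''$, and $\tilde F_*$ permutes these, up to sign, as $F$ permutes the punctures. In particular $f_*|_Z$ has finite order, and the roots of $p$ are roots of unity. As $p$ is real, its roots, counted with multiplicity, are invariant under $\mu\mapsto\bar\mu=\mu^{-1}$. Thus $p$ is palindromic or anti-palindromic, which proves (2)(a).

On $W(G,f)/Z$ the map $f_*$ preserves a non-degenerate skew-symmetric form, and the characteristic polynomial of a symplectic map is palindromic. Since $p(\lambda)\neq0$, Corollary~\ref{cor:h} shows that $\lambda$ is the largest real root of $s$. If $s$ is irreducible it is therefore the minimal polynomial of $\lambda$. Example~\ref{ex:reducible} shows that $s$ can be reducible. This proves (2)(b), and (3) follows from $h=ps$.
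\end{proof}

\subsection{Closed surfaces}\label{subsec:closed}

Suppose now that $S$ is closed. Let $O$ be a periodic orbit of $F$, and let $f:G\to G$ be a train track map for the restriction of $F$ to $S\setminus O$. The closed surface $Y$ built from $S\setminus O$ is the orientation cover $\tilde S$ of $S$ itself, whatever $O$ is. So Theorem~\ref{thm:radical} gives an equivariant isomorphism
\[
W(G,f)/Z\cong H_1(\tilde S)^- .
\]
By \eqref{eq:canonical}, $s(x)$ depends only on the conjugacy class of $[F]$ in $\Mod(S)$. We have already shown that it divides $\det(xI-T)$, is palindromic, and has largest real root $\lambda$. Thus Theorem~\ref{thm:main} holds for $[F]\in\Mod(S)$, with $W(G,f)/Z$ in place of $W(G,f)$, and with $h=s$ and $p=1$. Dividing by $Z$ discards the loops around the artificial punctures. Example~\ref{ex:closed} shows that without this step the polynomial depends on $O$.

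\section{Applications}\label{sec:applications}

Theorem~\ref{thm:radical} makes the puncture polynomial explicit. It also recovers the degrees of $p$ and $s$ and the rule for powers given in \cite[\S4]{BBK}. Let $S$ be punctured, of genus $g$. For an orbit $O$ of even-pronged punctures, put $\epsilon_O=1$ if $\tilde F^{|O|}$ fixes the points over $O$, and $\epsilon_O=-1$ otherwise.

\begin{corollary}\label{cor:formula}
Let $q(x)=\prod_O(x^{|O|}-\epsilon_O)$, the product being over all such orbits.
\begin{enumerate}
\item If $\tau$ is orientable, then $p(x)=q(x)/(x-\epsilon)$, with $\epsilon$ as in \S\ref{subsec:cover}, and $\deg s=2g$.
\item If $\tau$ is non-orientable, then $p(x)=q(x)$ and $\deg s=2(\tilde g-g)$, where $\tilde g$ is the genus of $\tilde S$.
\end{enumerate}
\end{corollary}

\begin{proof}
The signed permutation $\tilde F_*$ of $(\R^P)^-$ has characteristic polynomial $q$. If $Y$ has two components, then $H_2(Y)^-$ is a line on which $\tilde F_*$ acts by $\epsilon$. If $Y$ is connected, then $H_2(Y)^-=0$. In both cases the $(+1)$-eigenspace in $H_1(Y)$ is isomorphic to $H_1(Y/\iota)$, so $\deg s=\dim H_1(Y)-2g$.
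\end{proof}

\begin{corollary}
For $n>0$, the roots of each of the three polynomials of $[F^n]$ are the $n$-th powers of the roots of the corresponding polynomial of $[F]$, counted with multiplicity.
\end{corollary}

\begin{proof}
The maps $F$ and $F^n$ have the same foliations, and the lift of $F^n$ in Definition~\ref{def:cover} is $\tilde F^n$.
\end{proof}

\section{Examples}\label{sec:examples}

Both examples use the classical construction of pA maps by lifting a linear map of the torus, here to the surface tiled by three squares.

\begin{example}[A reducible symplectic polynomial]\label{ex:reducible}
Let $L=\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$ act on the once-punctured torus $(\R^2\setminus\Z^2)/\Z^2$. Let $S$ be the connected three-sheeted cover in which the two standard generators have monodromy $(1\,2)$ and $(1\,3)$. Their commutator is a $3$-cycle, so $S$ has one puncture. Its Euler characteristic is $-3$, so it has genus $2$.

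A finitely generated group has finitely many subgroups of index $3$, so some power $L^k$ with $k>0$ lifts to a homeomorphism $F$ of $S$. This map is pA. Its foliations are lifted from the torus and are orientable, so $Y$ consists of two closed surfaces of genus $2$, and $\deg s=4$ by Theorem~\ref{thm:radical}. But the root $\lambda$ of $s$ is an eigenvalue of $L^k$, and so has degree $2$ over $\Q$. Hence $s$ is reducible.
\end{example}

\begin{example}[Dependence on the orbit removed]\label{ex:closed}
Fill in the puncture in Example~\ref{ex:reducible}. The result is a pA map of the closed surface of genus $2$ that preserves the orientations of its foliations. It has periodic orbits of arbitrarily large size, lying over rational points of the torus. If we remove an orbit of size $m$, then by Corollary~\ref{cor:formula} the characteristic polynomial of $f_*$ on $W(G,f)$ is
\[
(1+x+\dots+x^{m-1})\,s(x).
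\]
The first factor depends on the orbit, and the second does not.
\end{example}

\begin{thebibliography}{BBK}

\bibitem[BH]{BH} M.~Bestvina and M.~Handel, \emph{Train-tracks for surface homeomorphisms}, Topology \textbf{34} (1995), 109--140.

\bibitem[BBK]{BBK} J.~Birman, P.~Brinkmann and K.~Kawamuro, \emph{Polynomial invariants of pseudo-Anosov maps}, J. Topol. Anal. \textbf{4} (2012), 13--47; arXiv:1001.5094.

\bibitem[BW]{BW} F.~Bonahon and H.~Wong, \emph{Representations of the Kauffman bracket skein algebra II: punctured surfaces}, Algebr. Geom. Topol. \textbf{17} (2017), 3399--3434; arXiv:1206.1639.

\bibitem[DK]{DK} M.~Dodge and K.~Kawamuro, \emph{Polynomial invariants of pseudo-Anosov maps (Addendum)}, arXiv:2610.28959 (2026).

\bibitem[FLP]{FLP} A.~Fathi, F.~Laudenbach and V.~Po\'enaru, \emph{Travaux de Thurston sur les surfaces}, Ast\'erisque \textbf{66--67} (1979).

\bibitem[HT]{HT} E.~Hironaka and C.~C.~Tsang, \emph{Standardly embedded train tracks and pseudo-Anosov maps with minimum expansion factor}, arXiv:2210.13418.

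\bibitem[KM]{KM} E.~Kin and Y.~Mizutani, \emph{Polynomial conjugacy invariants of pseudo-Anosov maps derived from train track representatives}, arXiv:2611.10381 (2026).

\bibitem[PH]{PH} R.~C.~Penner with J.~L.~Harer, \emph{Combinatorics of train tracks}, Ann. of Math. Stud. \textbf{125}, Princeton University Press, 1992.

\bibitem[T]{T} W.~P.~Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. (N.S.) \textbf{19} (1988), 417--431.

\end{thebibliography}

\end{document}
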